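\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\par\noindent{\em Proof.} }{\hfill$\Box$\par\medskip}
\begin{document}

\title{Optimal logical equivalence between generalized urn models and finite automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every generalized urn model with $t$ colors has the propositional calculus of a Mealy automaton with $t$ inputs and only two outputs. For every $t$ the number of inputs is best possible, however many states and outputs are allowed. For large $t$ this is so even for orthomodular lattices. Conversely, an automaton with $n$ states has the logic of an urn with three symbols, and the number of colors needed in the worst case is $(1+o(1))3^n/6$. Automata with two inputs and two outputs can already require $3^{n-O(\sqrt n)}$ colors.
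\end{abstract}

\section{Introduction of concepts}

This paper determines the alphabets needed to pass between Wright's generalized urn models (GUM) \cite{wright} and automaton models (AM) without changing the empirical logic. Svozil \cite{svozil} proved that the two classes have the same logics; the realization of partition logics by automata goes back to \cite{svozil-93,dps,schaller}. Svozil's automaton has one input per color and one output per symbol, and it forgets its state after one step. His converse construction starts from an automaton which is already in this one-step form. This leaves open what longer experiments can achieve. We know of no earlier lower bounds of the kind proved here, in either direction.

One might expect two inputs always to suffice, since the name of a color can be spelled in binary. But the states which store a partly spelled name are possible initial states too, and they alter the logic. We shall see that, in general, not a single input can be saved.

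\subsection{Partition logics}

The elements of a partition $P$ of a finite set are called its {\em cells}, and $B(P)$ is the Boolean algebra of unions of cells. The {\em logic} of a family of partitions is the union ${\cal L}$ of their algebras, with the partial operation $X\oplus Y=X\cup Y$. This operation is defined when $X$ and $Y$ are disjoint and belong to a common $B(P)$. An {\em isomorphism} is a bijection which preserves $\oplus$ in both directions. These are the definitions of \cite{dps}. Thus we use pasting proper, and not the ordering by inclusion across different algebras; see \cite{svozil-26} for the distinction.

Two models are {\em logically equivalent} if their logics are isomorphic. They are {\em strictly equivalent} if they have the same underlying set and the same finest partitions. Two consequences of the definitions will be used repeatedly.
\begin{itemize}
\item[(A)] An isomorphism carries the cells of each partition of the family to the cells of a partition, and unions of cells to the corresponding unions.
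\item[(B)] Two families on the same set have the same logic if and only if their members have, taken together, the same coarsenings with at most three cells.
\end{itemize}

A {\em dispersion-free}, or {\em two-valued}, state is a map $m:{\cal L}\to\{0,1\}$ which is additive on $\oplus$ and has the value $1$ on the whole set. Each point $u$ gives such a state, with $m(X)=1$ exactly if $u\in X$.

\subsection{Generalized urn models}

As in \cite{svozil}, a GUM $\langle U,C,L,\Lambda\rangle$ has finite sets of ball types, colors and symbols, and a lookup function $\Lambda:U\times C\to L$. A color $c$ partitions $U$ according to the value of $\Lambda(\cdot,c)$. We write $P_c$ for this partition and $B_c$ for its algebra, and we specify an urn by its partitions.

A {\em symmetry} is a permutation of $U$ which permutes the partitions $P_c$. The urn is {\em complete} if every two-valued state of its logic is given by a ball type.

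\subsection{Automaton models}

A Mealy automaton $\langle S,I,O,\delta,\lambda\rangle$ has finite sets of states, inputs and outputs, a transition function $\delta:S\times I\to S$, and an output function $\lambda:S\times I\to O$. An {\em experiment} is a finite input word. It partitions $S$ by the output word which each initial state produces. The logic of the automaton is that of all these partitions, with no limit on the length of the words. One may also admit adaptive experiments, in which each input depends on the earlier outputs \cite{dps}. All proofs below hold under either convention.

An input $i$ is {\em silent} if $\lambda(\cdot,i)$ is constant. Let $R_i$ be the partition of $S$ by the pair $(\lambda(s,i),\delta(s,i))$. Every experiment beginning with $i$ yields a coarsening of $R_i$. This loss of information is the source of Moore's complementarity \cite{moore}.

\section{Proof of optimal logical equivalence}

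\begin{theorem}
\begin{itemize}
\item[(i)] Every GUM with $n$ ball types and $t$ colors is strictly equivalent to an automaton with $n$ states, $t$ inputs and two outputs.
\item[(ii)] For every $t\ge1$ there is a GUM with $t$ colors such that every logically equivalent automaton has at least $t$ inputs, regardless of its numbers of states and outputs. For all sufficiently large $t$, this GUM can be chosen with three symbols, $O(\log t)$ ball types, and an orthomodular lattice as its logic.
\item[(iii)] Every automaton with $n$ states is logically equivalent to a GUM with $n$ ball types, three symbols and at most $(3^{n-1}+1)/2$ colors. Every GUM with $n$ ball types is logically equivalent to an automaton with at most that many inputs. In both directions the worst case requires $(1-o(1))3^n/6$.
\item[(iv)] There are automata with $n$ states, two inputs and two outputs for which every logically equivalent GUM has at least $3^{n-O(\sqrt n)}$ colors. For strict equivalence, the worst case among automata with these alphabets is $n^{(1-o(1))n}$ colors.
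\end{itemize}
\end{theorem}

We begin with the two constructions. A scheme based on dispersion-free states then reduces the lower bounds on inputs to automata whose states are the ball types. Four families of examples complete the proof.

\subsection{Direct construction of AM from GUM}
\label{s-am}

Number the cells of each $P_c$ consecutively from $0$, and let $\nu_c(u)$ be the number of the cell containing $u$. Choose a color $c_0$ with the largest number $q$ of cells, and ball types $r_0,\ldots,r_{q-1}$ with $\nu_{c_0}(r_j)=j$. Put $S=U$, $I=C$, $O=\{0,1\}$, and
\begin{equation}
\lambda(u,c)=\nu_c(u)\bmod 2,\qquad
\delta(u,c)=r_{\lfloor \nu_c(u)/2\rfloor}.
\end{equation}
Then $R_c=P_c$, so every experiment beginning with $c$ yields a coarsening of $P_c$. The word $cc_0\cdots c_0$ of length $\lceil\log_2q\rceil$ returns the binary digits of $\nu_c(u)$ and therefore yields $P_c$ itself. This proves (i).

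Symmetries can save inputs. Let $H$ be a group of symmetries, ${\rm gen}(H)$ its least number of generators, and ${\rm orb}(H)$ its number of orbits on the partitions. Keep one color from each orbit, including $c_0$, and add a silent input for each generator, acting as that permutation.

A nontrivial experiment now applies some $h\in H$ and then a retained color $c$, so it yields a coarsening of $h^{-1}P_c$. Every $h^{-1}P_c$ is attained. Hence
\begin{equation}
\min_H\,\bigl({\rm gen}(H)+{\rm orb}(H)\bigr)
\label{e-min}
\end{equation}
inputs suffice. The trivial group has ${\rm gen}(H)=0$. For instance, the pentagon logic on its eleven two-valued states needs only two inputs and two outputs, where the construction of \cite{svozil} uses five and three.

\subsection{Direct construction of GUM from AM}

The partitions obtainable in at most $r+1$ steps are determined by those obtainable in at most $r$ steps. All partitions of an automaton can thus be found by increasing $r$ until nothing new appears.

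Put $U=S$ and take one color for each coarsening with at most three cells of any of these partitions. By (B), this urn has the logic of the automaton. An $n$-element set has $(3^{n-1}+1)/2$ partitions with at most three cells. The same reduction applies to an urn and can be followed by (i). This proves both upper bounds in (iii).

\subsection{A scheme for lower bounds using dispersion-free states}

Two-valued states are used in \cite{dps,svozil} to construct a model from a logic. Here they serve to control all of its models.

\begin{lemma}
\label{l-normal}
Suppose an automaton is logically equivalent to a complete GUM with logic ${\cal L}$. Then there is an automaton with the same inputs and outputs whose state set is $U$ and whose logic is equal to ${\cal L}$.
\end{lemma}

\begin{proof}
Let $\psi$ be an isomorphism from ${\cal L}$ to the logic of the automaton. Put
\[
\Phi_{i,o}(Y)=\{s\mid \lambda(s,i)=o,\ \delta(s,i)\in Y\}.
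\]
If an experiment $E$ decides $Y$, then $i$ followed by $E$ decides $\Phi_{i,o}(Y)$. Hence $\phi_{i,o}=\psi^{-1}\Phi_{i,o}\psi$ maps ${\cal L}$ to itself and preserves $\oplus$.

By (A), for fixed $i$ the sets $\phi_{i,o}(U)$ are disjoint and cover $U$. Let $\lambda'(u,i)$ be the output $o$ with $u\in\phi_{i,o}(U)$. For this $o$, assigning $1$ to $X$ exactly when $u\in\phi_{i,o}(X)$ defines a two-valued state. Let $\delta'(u,i)$ be a ball type which gives this state. Then
\[
\phi_{i,o}(X)=\{u\mid\lambda'(u,i)=o,\ \delta'(u,i)\in X\}.
\]
The states of the new automaton which answer $i_1\cdots i_r$ by $o_1\cdots o_r$ form the set $\phi_{i_1,o_1}\cdots\phi_{i_r,o_r}(U)$. This is the image under $\psi^{-1}$ of the corresponding set for the old automaton. By (A), $\psi^{-1}$ maps the algebra of each old experiment onto that of the same new experiment. So the new logic is ${\cal L}$.
\end{proof}

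We apply this to a class of urns for which (\ref{e-min}) is exact. Let $|U|=n$, and let $\mu\ge2$ be an integer with
\[
n/4<\mu\le n/3,\qquad n\ne3\mu+1.
\]
Let $F$ be the set of all partitions of $U$ into three cells of size at least $\mu$. The possible cells, called {\em admissible sets}, are the sets with sizes from $\mu$ to $n-2\mu$. Identify each member of $F$ with its real incidence vector, indexed by the admissible sets. Call $G\subseteq F$ {\em spanning} if it has the same linear span as $F$. In that case every admissible set is a cell of some member of $G$.

For $n=3\mu$, the logic of $F$ consists of the sets whose size is divisible by $\mu$. Measures on such logics have been studied before; see \cite{ovchinnikov} and the references there, and compare the exchange argument for even sets in \cite{dnp}. We prove the version needed here.

\begin{lemma}
\label{l-complete}
The urn of a spanning family $G$ is complete.
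\end{lemma}

\begin{proof}
Let $m$ be a two-valued state. A member of $F$ is a linear combination of members of $G$. The coefficients sum to $1$, because all incidence vectors have coordinate sum $3$. Hence the values of $m$ sum to $1$ on every member of $F$.

Fix $x\ne y$. For $A\subseteq U\setminus\{x,y\}$ with $A\cup\{x\}$ admissible, put
\[
\Delta(A)=m(A\cup\{x\})-m(A\cup\{y\}).
\]
There is a set $A'\subseteq U\setminus\{x,y\}$ of size $\mu-1$ disjoint from $A$. For any such set, $A\cup\{x\}$ and $A'\cup\{y\}$ are two cells of a member of $F$. Exchanging $x$ and $y$ gives $\Delta(A)=\Delta(A')$. Two $(\mu-1)$-sets differing by one exchange are disjoint from a common third, since $n-2-\mu\ge\mu-1$. So $\Delta$ depends only on $x$ and $y$.

Suppose $\Delta\ne0$ for some pair, ordered so that $\Delta=1$. An admissible set containing exactly one of $x,y$ then has value $1$ if it contains $x$, and $0$ otherwise. A set containing neither extends to a member of $F$ which separates $x$ from $y$, so it has value $0$. A set containing both consequently has value $1$. Thus $m$ is the state given by $x$.

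Otherwise the value of an admissible set is a function $g$ of its size. In a member of $F$ with two cells of equal size, these have value $0$ and the third has value $1$. For $n=3r$, the sizes $(r,r,r)$ give a contradiction. For $n=3r+1$ we have $\mu\le r-1$, and the sizes $(r,r,r+1)$ and $(r-1,r+1,r+1)$ give different values of $g(r+1)$. For $n=3r+2$, the sizes $(r,r+1,r+1)$ and $(r,r,r+2)$ give different values of $g(r)$.
\end{proof}

\begin{lemma}
\label{l-exact}
For a spanning family $G$, the least number of inputs of a logically equivalent automaton is (\ref{e-min}). In particular, it is $|G|$ if $G$ has no nontrivial symmetry.
\end{lemma}

\begin{proof}
By Lemmas \ref{l-normal} and \ref{l-complete} we may assume that the automaton has state set $U$ and exactly the logic of $G$. Every $\mu$-set is a proposition, and every nonempty proposition has at least $\mu$ elements.

Fix an input $i$. For an output $o$ consider the $n$ disjoint {\em fibers}
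\[
Z_y=\{u\mid\lambda(u,i)=o,\ \delta(u,i)=y\},\qquad y\in U.
\]
The union of any $\mu$ fibers is a proposition, since it is $\Phi_{i,o}$ of a $\mu$-set.

If for some $o$ no fiber is empty, then $i$ is silent and permutes $U$. Taking preimages under $i$ preserves $\oplus$, so by (B) this permutation is a symmetry of $G$.

Otherwise some fiber is empty for each $o$. Suppose the $\mu$ smallest fibers had a nonempty union. It would have at least $\mu$ elements, so one of these fibers would have at least two. So would each of the remaining $n-\mu$ fibers, giving more than $n$ elements in all. Hence $\mu$ fibers are empty. Joining any fiber with $\mu-1$ empty ones shows that it is a proposition. All cells of $R_i$ therefore have size at least $\mu>n/4$, and $R_i$ has at most three cells.

Let $H$ be generated by the inputs of the first kind. By (B), each $P\in G$ is a coarsening of the partition of some experiment. That experiment applies some $h\in H$ and then an input $i$ of the second kind. So $P$ is a coarsening of $h^{-1}R_i$, and counting cells gives $P=h^{-1}R_i$. Thus there are at least ${\rm orb}(H)$ inputs of the second kind, and at least ${\rm gen}(H)$ of the first. Section \ref{s-am} gives the opposite inequality.
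\end{proof}

\subsection{Example 1: Urns requiring $(1-o(1))3^n/6$ inputs}

Take $n$ large and $\mu=\lfloor n/4\rfloor+1$. By the law of large numbers, almost all maps $U\to\{1,2,3\}$ take each value at least $\mu$ times. Hence $|F|=(1-o(1))3^n/6$.

Fix a basis $K\subseteq F$ of the span of $F$; it has at most $2^n$ members. Form $G$ by deleting each member of $F\setminus K$ independently with probability $1/n$. Then $G$ is spanning. By Markov's inequality, $|G|\ge(1-n^{-1/2})|F|$ with probability tending to $1$.

Let $h$ be a permutation with $h(x)=y\ne x$, and choose $z$ with $z,h(z)\notin\{x,y\}$. There are $\Omega(3^n)$ members $P$ of $F$ with $x,z,h(z)$ in one cell and $y$ in another. None of their images $hP$ has this property, because $hP$ places $y$ and $h(z)$ together. The pairs $\{P,hP\}$ are therefore disjoint, and all but $2^n$ of them avoid $K$.

Each of the latter pairs loses exactly one member with probability at least $1/n$, independently. So $h$ is a symmetry of $G$ with probability at most $\exp(-\Omega(3^n/n))=o(1/n!)$. Consequently some spanning $G$ of size $(1-o(1))3^n/6$ has no nontrivial symmetry.

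By Lemma \ref{l-exact}, its urn requires $|G|$ inputs. By (i), its logic belongs to an automaton with $n$ states. No urn with fewer than $|G|$ colors is logically equivalent to that automaton, since (i) would turn it into an automaton with fewer inputs. This proves (iii).

\subsection{Example 2: Orthomodular lattices}

We prove the second sentence of (ii). Let $n=3\mu$, with $\mu$ even and large. The admissible sets are the $N=\binom n\mu$ sets of size $\mu$, now called {\em atoms}. Each lies in $D=\frac12\binom{2\mu}{\mu}$ members of $F$, so $|F|=ND/3$. Two atoms lie in at most one member. Both $N$ and $D$ grow exponentially with $n$.

A {\em loop of order $r$} in $G\subseteq F$ is a cycle of $r$ distinct members in which consecutive members share an atom, these $r$ atoms being distinct. We use Greechie's loop lemma \cite{greechie} in the following form: a pasting of eight-element Boolean algebras, any two of which share at most $0$, $1$, an atom and its complement, is an orthomodular lattice if there is no loop of order $3$ or $4$. By Lemma \ref{l-exact}, we need a spanning family with $t$ members, no such loops, and no nontrivial symmetry.

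The {\em degree} of an atom is the number of members of $G$ containing it. Distances refer to the graph in which atoms in a common member of $G$ are adjacent. Call $P\in F$ {\em blocked} if two of its atoms are within distance three. Adding an unblocked member creates no loop of order $3$ or $4$. As long as all degrees are $O(n^2)$, the following hold.
\begin{itemize}
\item[(a)] There are $O(n^6)$ atoms within distance three of any atom, and hence $O(n^6N)$ blocked members.
\item[(b)] Adding $P$ can newly bring atoms $X,Y$ within distance three only if $P$ contains distinct atoms $X',Y'$ which were within distance two of $X,Y$, respectively. So one addition blocks $O(n^8)$ further members.
\end{itemize}
Call $G$ {\em sparse} if all degrees are at most $n^2$ and no atom lies in more than $n^{19}$ blocked members.

Start with $G=\emptyset$ and make $10nN$ independent uniform draws from $F$. Accept a draw into $G$ if it is unblocked and outside the span of $G$. Abort if $G$ ceases to be sparse.

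\paragraph{Step 1: The process is unlikely to abort.}
A binomial variable with mean $\eta$ is at least $k$ with probability at most $(e\eta/k)^k$. Fix an atom $A$. The number of draws containing $A$ has mean $30n$, so it exceeds $n^2$ with probability $o(1/N)$.

By (a), only $O(n^6)$ members $\{A,X,Y\}$ are blocked because $A$ is close to $X$ or $Y$. It remains to count those blocked because $X$ is close to $Y$. There are $D$ such pairs $\{X,Y\}$ to consider. By (b), whatever the previous draws, only $O(n^8D)$ possible draws can newly bring one of these pairs within distance three. Such a draw has conditional probability $O(n^8/N)$.

The number of these draws is thus dominated by a binomial variable with mean $O(n^9)$, and it exceeds $n^{10}$ with probability $o(1/N)$. If it does not, then $A$ lies in $O(n^{18})$ blocked members. Summing over $A$, the process aborts with probability $o(1)$.

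\paragraph{Step 2: The process is likely to span.}
Suppose $G$ is sparse and its span has codimension $j$ in that of $F$. Every basis chosen from $F$ has at most $N$ members, at least $j$ of them outside the span of $G$. The permutations of $U$ act transitively on $F$ and carry bases to bases. Averaging over them shows that a fraction at least $j/N$ of $F$ lies outside the span of $G$. We need a similar bound for unblocked members.

Split $U$ uniformly at random into six parts of size $\mu/2$, labeled by the permutations $\tau$ of $\{1,2,3\}$. Let $A_{ab}$ be the union of the two parts with $\tau(a)=b$. The three rows and three columns of the array $(A_{ab})$, called its {\em lines}, are members of $F$. Each line is uniformly distributed. The incidence vectors of the rows have the same sum as those of the columns. So if the first row is outside the span of $G$, then so is one of the other five lines.

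Condition on $A_{11},A_{12},A_{13}$. The remaining randomness consists of independent uniform halvings of these three sets. For the second or third row, fix the halvings of $A_{12}$ and $A_{13}$; this fixes the first entry of the row. For a column, the first entry is already fixed; fix its halving and one other. In either case the remaining halving makes the line run through $\binom{\mu}{\mu/2}$ different members containing one fixed atom. The line is therefore blocked with probability at most $n^{19}/\binom{\mu}{\mu/2}<1/10$.

Thus all five lines are unblocked with conditional probability at least $1/2$. With probability at least $j/(2N)$, one of them is acceptable. Since each is uniform, a draw is accepted with probability at least $j/(10N)$.

Let $J$ be the current codimension, set to $0$ once the process has aborted. Each draw multiplies the expectation of $J$ by at most $1-1/(10N)$. The final expectation is at most $Ne^{-n}=o(1)$. Together with Step 1, this gives a sparse spanning family with at most $N$ members and no loops of order $3$ or $4$.

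\paragraph{Step 3: Symmetries are removed and the size is adjusted.}
Arrange $U$ on a circle and let $A_1,\ldots,A_n$ be the intervals of length $\mu$. A permutation fixing all these sets is the identity.

For each $j$, add unblocked members containing $A_j$, one at a time, until its degree is $2n^2+j$. Choose the other two atoms different from all the intervals and from all atoms used earlier in this step. This is possible: there are $O(n^3)$ additions, so by sparsity and (b) only polynomially many of the $D$ members containing $A_j$ are ever excluded. All other atoms now have degree at most $n^2+1$.

Let $2N\le t\le200N$. Continue adding unblocked members whose three atoms have degrees less than $n^2$, until there are $t$ members. At most $600N/n^2$ atoms ever have degree $n^2$ or more, and they exclude a fraction $O(n^{-2})$ of $F$. By (a), a fraction $o(1)$ is blocked. So a suitable member always exists.

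Each $A_j$ is the only atom of its degree, so the resulting family has no nontrivial symmetry. Finally, increasing $\mu$ by two multiplies $N$ by less than $(27/4)^2<100$. The intervals $[2N,200N]$ therefore cover all large $t$, and $n=O(\log t)$.

\subsection{Example 3: Extremal urns for every number of colors}

We now prove the first sentence of (ii). The case $t=1$ is trivial. With a single input, the partitions of an automaton form a chain and its logic is Boolean. Any non-Boolean urn with two colors therefore settles $t=2$.

For $t\ge3$ we shall use complete urns in which no two ball types share a cell in two colors, and in which any two ball types are linked by a chain of overlapping cells. By Lemma \ref{l-normal}, it suffices to consider automata on $U$ with exactly the urn's logic. We shall verify the following property for each input $i$.
\begin{itemize}
\item[$(*)$] For every color $c$ there is a color $\pi(c)$ such that states in a common cell of $P_{\pi(c)}$ give the same output under $i$ and have successors in a common cell of $P_c$.
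\end{itemize}
If $\pi(c)=\pi(c')=d$ for some $c\ne c'$, then $R_i$ is a coarsening of $P_d$, and we call $i$ {\em confined} to $d$. Otherwise $\pi$ is a permutation, and the linking condition makes $i$ silent.

\paragraph{Three or four colors.}
Let $U$ be the vertex set of a path whose successive edges have the colors $1,2,1,3$ for $t=3$, or $1,2,1,3,4$ for $t=4$. The cells of $P_c$ are the edges of color $c$ and the remaining single vertices.

Two consecutive initial segments of the path lie in a common $B_c$. A two-valued state is therefore monotone on the initial segments, and it jumps from $0$ to $1$ at one vertex. Each cell of $P_c$ is a difference of two initial segments in $B_c$, so the state is given by that vertex. The urn is complete.

A graph with at most four edges has chromatic number at most three. So any four or fewer pairs separated by a partition are also separated by a coarsening with at most three cells. If $(*)$ fails for $i$ and $c$, choose for each color $d$ a violating pair in a cell of $P_d$. By (B), one experiment $E$ separates all those pairs of successors which $P_c$ separates. Then $i$ followed by $E$ separates all $t$ chosen pairs. By (B) again, some $P_d$ does so too, a contradiction.

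Suppose all cells of $R_i$ are singletons. Then $i$ is not confined. So it is a silent permutation which maps edges of color $\pi(c)$ to edges of color $c$. It cannot reverse the path, because reversal sends the two edges of color $1$ to edges of different colors. Thus $i$ is the silent identity and can be discarded.

For each remaining input $i$, choose a pair in a cell of $R_i$. No experiment separates all these pairs. But each pair lies in a cell of at most one $P_c$. If there were fewer than $t$ inputs, some $P_c$ would separate them all, and by (B) so would some experiment.

\paragraph{Five or more colors.}
Let $p$ be a large prime and $U=\mathbb F_p^3$. Choose distinct $z_1,\ldots,z_t\in\mathbb F_p$, and let $P_c$ consist of the lines with direction $v_c=(1,z_c,z_c^2)$. Any three of these vectors are independent.

We can arrange that no invertible linear map permutes the $t$ directions nontrivially. Five points determine a conic, so such a map would preserve the conic through the directions. It would act on the parameter $z$ by a fractional linear transformation, and so preserve cross ratios. If it sends $z_c$ to $z_d$ with $d\ne c$, take four indices including $c$ but not $d$. Equality of the two cross ratios then determines $z_d$ from the other parameters. At most $t!\,p^{t-1}$ tuples are excluded, which leaves a choice for large $p$.

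A two-valued state selects one line in each direction. The plane through the line of color $c$ parallel to $v_d$ lies in $B_c\cap B_d$ and has value $1$. It therefore contains the line of color $d$, and the two lines meet. Three pairwise meeting lines with independent directions are concurrent. So all selected lines pass through one point, and the urn is complete.

A proposition other than $\emptyset$ and $U$ lies in at most two of the $B_c$, because three directions span the space. It follows that a Boolean algebra of subsets of $U$ in which $\oplus$ is defined for all disjoint pairs lies in a single $B_d$. For at most three atoms this is the definition of $\oplus$. For more atoms use induction. Fix four atoms $X_1,\ldots,X_4$, and form three subalgebras by merging two of $X_2,X_3,X_4$. Each lies in some $B_d$ containing $X_1$. Two lie in the same $B_d$, and these two generate the whole algebra.

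Now put $f=\delta(\cdot,i)$. If $i$ is silent, applying this observation to $f^{-1}(B_c)$ gives $(*)$. If not, the algebra of every experiment beginning with $i$ lies in one of the at most two $B_d$ which contain all output classes of $i$. These cover $f^{-1}(B_c)$, which is a group under symmetric difference. No group is the union of two proper subgroups, so $(*)$ follows again.

Suppose $i$ is not confined. We use a finite-field version of the argument that maps preserving enough families of parallel lines are affine; compare \cite{artstein}. Choose coordinates in the domain so that the directions $\pi(1),\ldots,\pi(4)$ are the three axes and $(1,1,1)$. Do the same for the directions $1,\ldots,4$ in the range. The first three conditions in $(*)$ give $f(x,y,z)=(f_1(x),f_2(y),f_3(z))$. The fourth gives
\[
f_1(x+1)-f_1(x)=f_2(y+1)-f_2(y)=f_3(z+1)-f_3(z)
\]
for all $x,y,z$. These differences equal one constant. Since $p$ is prime, $f$ is constant or an affine bijection. In the first case $R_i$ is trivial, and we may regard $i$ as confined to any one color. In the second, $\pi$ is the identity by the choice of the $z_c$.

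Thus every input is either confined to one color, or silent and preserves every $P_c$. Each nontrivial experiment yields a coarsening of $P_d$, where $d$ is the color of its first confined input. A single line of direction $v_c$ belongs only to $B_c$. Each color therefore needs an input of its own. This proves (ii).

\subsection{Example 4: Automata with two inputs and two outputs}

A few inputs can produce many output patterns if they generate a large transformation monoid. Davies \cite{davies} uses this for the reversal of automata with output. Here the observer also sees all intermediate outputs, so we must prevent information from accumulating. We do this with delay lines.

Let $k,\ell\ge2$ and $M=k\ell^2$. The {\em ring} states are $x=0,\ldots,M-1$, taken modulo $M$. State $x$ lies in {\em sector} $j(x)=\lfloor x/\ell^2\rfloor$. Call $x$ a {\em gate} if $\ell$ divides $x+1$, and give each gate a buffer state $\hat x$. For $0\le j<k$ add delay states $d_{j,1},\ldots,d_{j,\ell}$ and an end state $e_j$. There are $k(\ell+1)^2$ states in all.

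Let $\sigma$ exchange the ring states $0$ and $1$. The transitions are listed in Table \ref{t-binary}. All outputs are $0$, except that $\lambda(e_1,a)=1$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|c|c|}
\hline\hline
state & input $a$ & input $b$\\
\hline
$x$, not a gate & $\sigma(x)$ & $x+1$\\
$x$, a gate & $\sigma(x)$ & $\hat x$\\
$\hat x$ & $\sigma(x+1)$ & $d_{j(x),1}$\\
$d_{j,r}$, $r<\ell$ & $e_0$ & $d_{j,r+1}$\\
$d_{j,\ell}$ & $e_0$ & $e_j$\\
$e_j$ & $e_{\max(j-1,0)}$ & $e_j$\\
\hline\hline
\end{tabular}
\end{center}
\caption{\label{t-binary} Transitions of the automaton with delay lines.}
\end{table}

Let $W$ consist of the ring and $e_0$. The {\em trace} of a partition is its restriction to $W$. We claim that the trace of every experiment is a coarsening of a decomposition
\begin{equation}
W=X_0\cup\cdots\cup X_{k-1},\qquad e_0\in X_0,\qquad |X_j|\le\ell^2\quad(j\ge1),
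\label{e-trace}
\end{equation}
into disjoint, possibly empty, sets.

Put a token on each state of $W$, and divide the input into rounds $b^ra$. A final run of $b$'s gives no information. In a round with $r\le\ell+1$, a token at the ring state $x$ moves either to $\sigma(x+r)$ or to $e_0$, and all outputs are $0$. After any number of these rounds, the tokens outside $e_0$ occupy distinct ring states. Even an adaptive observer has given all tokens the same inputs so far.

Consider the first round with $r\ge\ell+2$. After $b^r$, a token which began this round in sector $j$ is in a delay state or at $e_j$. For $j\ge1$, let $X_j$ be the set of tokens at $e_j$; there are at most $\ell^2$. The next $a$ sends all other tokens to $e_0$ with output $0$. This proves the claim.

The rounds $a$ and $ba$ act on the entire ring as $\sigma$ and $x\mapsto\sigma(x+1)$. They generate all its permutations. The word $b^{2\ell+1}a^{k-1}$ then reveals the sector. Hence every decomposition (\ref{e-trace}) with $|X_j|=\ell^2$ for all $j\ge1$ is a trace. Call these traces {\em full}. Their number is
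\begin{equation}
T=\frac{M!}{(k-1)!\,\bigl((\ell^2)!\bigr)^k}.
\end{equation}
Adding further states which move to $e_0$ with output $0$ changes no trace. The number of states can thus be any $n\ge k(\ell+1)^2$.

For logical equivalence take $k=3$. By (A), the colors of an equivalent urn are carried to partitions of $S$ which have exactly the automaton's logic. By (B), each full trace $\{X_0,X_1,X_2\}$ is a coarsening of the trace of one of these partitions.

Suppose the latter trace were strictly finer. It would have a cell $Y$ which avoids $e_0$ and is properly contained in some $X_j$. Move $Y$ from $X_j$ to a different one of $X_1,X_2$. The result has three cells, so by (B) and the claim it is the trace of an experiment. But it has a cell which avoids $e_0$ and has more than $\ell^2$ elements, contrary to (\ref{e-trace}).

Every full trace therefore needs its own color. Choosing $\ell$ maximal with $3(\ell+1)^2\le n$ gives
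\[
T\ge\frac{3^M}{2(M+1)^2}=3^{n-O(\sqrt n)}.
\]

For strict equivalence allow any $k$. No trace has more than $k$ cells, so the $T$ full traces belong to different finest partitions. Take $\ell=\lceil\ln n\rceil$ and $k=\lfloor n/(\ell+1)^2\rfloor$. Then $M=n-O(n/\ln n)$, and
\[
\ln T\ge M\ln k-M-k\ln k=n\ln n-O(n\ln\ln n).
\]
There are at most $n^n$ partitions altogether. This proves (iv) and completes the proof of the theorem.

\section{Discussion}

Urns and automata have the same logics, but they use their alphabets differently. An automaton can spread an answer over time, so two outputs always suffice. It cannot in general spread a question over time without changing its logic. For the urns of Lemma \ref{l-exact}, symmetry is the only way to save inputs, and (\ref{e-min}) gives the exact saving. In the other direction, the reduction to one-step experiments assumed in \cite{svozil} is always possible, but it can turn two inputs into exponentially many.

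Two quantitative questions remain. The lattices of Example 2 are obtained only for large $t$, and we have not determined the small $t$ for which an orthomodular lattice can require $t$ inputs. We also do not know whether the loss $O(\sqrt n)$ in the exponent of (iv) is necessary for two inputs.

\end{document}
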